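\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\CC}{\mathbf C}
\newcommand{\LL}{\mathbf L}
\newcommand{\HH}{\mathrm H}
\newcommand{\BB}{\mathrm B}
\newcommand{\VV}{\mathrm V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\pp}{\mathfrak p}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\defi}[1]{\textsf{#1}}

\title[Deleting degrees in Boij--S\"oderberg theory]
{Deleting degrees in Boij--S\"oderberg theory and the decomposition
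of Betti tables of free complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eisenbud and Erman that
describes the cone of Betti tables of free complexes whose homology has
prescribed codimensions. The proof covers every field and every
codimension sequence, so it includes the Boij--S\"oderberg conjectures.

It rests on one construction, based on the substitution
$x\mapsto x+zy$, which deletes a degree from a Betti table and lowers
codimension by at most one. Iterating it produces both the pure
resolutions and the inequalities that make the greedy algorithm succeed.
The argument needs no classification of facets, supernatural sheaves,
transversality theorem or spectral sequences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Betti tables over a polynomial ring are hard to classify individually,
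but the cone that they span has a simple shape. Boij and S\"oderberg
\cite{BS1} conjectured that the table of a Cohen--Macaulay module is a
positive combination of tables of pure resolutions. Pure resolutions
were constructed in characteristic zero in \cite{EFW}, the conjectures
were proved by Eisenbud and Schreyer \cite{ES1}, and arbitrary modules
were treated in \cite{BS2}. The Decomposition Theorem of Eisenbud and
Erman \cite[Theorem~3.1]{EE} extends these results to complexes with
homology. Extensions to other graded rings appear in \cite{EE,IMW}.

This paper gives a simpler proof of the Decomposition Theorem, including
the existence of pure resolutions. We assume only textbook commutative
algebra, as in \cite{BH}, and no result of Boij--S\"oderberg theory.

In Part I we construct the deletion operation (\S\ref{sec:delete}) and
use it to build pure resolutions (\S\ref{sec:pure}).

In Part II we state the Decomposition Theorem in full
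(\S\ref{sec:statement}) and prove it
(\S\ref{sec:ineq}--\ref{sec:proof}). We then recover the duality theorem
of \cite{EE} as a corollary (\S\ref{sec:duality}).

\subsection*{Deleting a Degree}
By a \defi{table} we mean an element $v=(v_{i,j})$ of
$\VV=\bigoplus_{i,j\in\ZZ}\QQ$. We call $i$ the \defi{column} and $j$
the \defi{degree}. For $a\in\ZZ$, define $T_a\colon\VV\to\VV$ by
\[
(T_av)_{i,j}=
\begin{cases}
(a-j)\,v_{i,j}&\text{if } j\le a,\\
(j-a)\,v_{i+1,j}&\text{if } j\ge a.
\end{cases}
\]
Thus $T_a$ erases the entries of degree $a$, moves those of higher degree
one column to the left, and rescales. This operation can be carried out
on complexes. Here and below, the zero module has codimension $\infty$.

\begin{theorem}\label{thm:delete}
Let $\FF$ be a minimal free complex over a polynomial ring, and let
$a\in\ZZ$. There is a minimal free complex $\GG$, over a polynomial ring
in twice as many variables, such that:
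\begin{enumerate}
\item $\beta(\GG)=T_a\beta(\FF)$.
\item $\codim\HH_i\GG\ge\min\{\codim\HH_i\FF,\ \codim\HH_{i+1}\FF\}-1$
for all $i$.
\end{enumerate}
\end{theorem}

Geometrically, we restrict $\widetilde\FF(a-1)$ to the generic
parametrized line and take cohomology along the line. Because the line
is generic, the restriction is a flat base change, and no general
position argument is needed.

\begin{example}
Consider the table of \cite[Example~2.4]{EE}, whose nonzero entries are
$\beta_{0,0}=\beta_{3,8}=1$ and
$\beta_{1,3}=\beta_{1,4}=\beta_{2,4}=\beta_{2,5}=4$. If it came from a
complex with homology of codimension $3$, then deleting the degrees $0$
and $8$ would give a minimal complex
\[
R(-3)^{60}\oplus R(-4)^{64}\longleftarrow R(-4)^{64}\oplus R(-5)^{60}
\]
with torsion homology over a polynomial ring $R$. By minimality this map
would embed $R(-4)^{64}$ in $R(-3)^{60}$, which is impossible.
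\end{example}

\subsection*{From Deletion to Decomposition}
Given Theorem~\ref{thm:delete}, the proof has three steps. Deleting
degrees from a Koszul complex gives a pure resolution of any type.
Deleting degrees from an arbitrary complex and counting ranks, as in the
example, gives a family of inequalities. These inequalities show that the
greedy algorithm of Boij and S\"oderberg can always take another step.

\subsection*{Comparison with Earlier Proofs}
The only earlier proof that we know for complexes is the one in
\cite{EE}. It constructs a pairing of derived categories, determines the
cones of Betti tables over $\kk[t]$, and sorts the boundary facets of a
fan into five types, by a case analysis whose details are omitted there.
Each type is then matched with a functional coming from a supernatural
sheaf. The transversality theorem of Miller and Speyer \cite{MS} and the
existence of pure resolutions and supernatural sheaves are quoted. For
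modules, the simplest proof that we know is in \cite{ES3}. It too uses a
classification of facets, supernatural bundles and \cite{MS}, together
with a separate construction of pure resolutions. Here
Theorem~\ref{thm:delete} replaces all of the geometric input, and facets
play no role.

Several of our ideas come from these papers. Eisenbud and Schreyer
construct pure resolutions by pushing Koszul complexes forward along
projective spaces, and supernatural bundles by pushing line bundles
forward from $(\PP^1)^s$ \cite[\S\S5--6]{ES1}. A version of the first
construction with generic coefficients is in \cite{BEKS}.
Theorem~\ref{thm:delete} isolates a single factor $\PP^1$ of these
constructions. What we add is that this step applies to any complex, with
control of codimension, so that positivity follows by induction. Our
functionals are those of \cite{ES1}, and the rank count that starts the
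induction appears in \cite{ES3} and \cite[\S11]{EE}. The use of \v Cech
complexes in this subject is credited to Lazarsfeld in \cite{ES2}. That
paper also verifies a greedy algorithm directly, for cohomology tables,
using an interpolation identity, and it is the closest precedent for
\S\ref{sec:proof}. Finally, the insight that one should leave the class
of resolutions and work with complexes is due to \cite{EE}.

\section*{\underline{Part I: The Deletion Construction}}

\section{Notation}\label{sec:notation}

Let $\kk$ be any field and let $S=\kk[x_0,\dots,x_n]$. Polynomial rings
are standard graded unless we say otherwise. A \defi{free complex} is a
bounded complex $\FF=[\cdots\gets\FF_i\gets\FF_{i+1}\gets\cdots]$ of
finitely generated graded free modules. Its \defi{Betti table} has
entries $\beta_{i,j}(\FF)=\dim_\kk\HH_i(\FF\otimes\kk)_j$. It is
\defi{minimal} if $\FF\otimes\kk$ has zero differential, and then
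$\FF_i=\bigoplus_jS(-j)^{\beta_{i,j}(\FF)}$. Every object of the bounded
derived category of finitely generated graded $S$-modules has a minimal
free representative. A \defi{shifted resolution} is a minimal free
complex with exactly one nonzero homology module.

We need the usual passage to a minimal complex also in infinite rank.

\begin{lemma}\label{lem:minimal}
Let $\CC$ be a bounded complex of graded free modules over a polynomial
ring, possibly of infinite rank, with generators in finitely many
degrees. If $\HH(\CC\otimes\kk)$ is finite dimensional, then $\CC$ is
quasi-isomorphic to a minimal free complex $\GG$ with
$\GG_i\otimes\kk\cong\HH_i(\CC\otimes\kk)$.
\end{lemma}

\begin{proof}
Choose homogeneous elements $u_\alpha$ of $\CC$ such that the
$\partial u_\alpha$ reduce to a basis of the boundaries of
$\CC\otimes\kk$. Choose homogeneous elements $g_\gamma$ that reduce to
cycles representing a basis of $\HH(\CC\otimes\kk)$. Together, the
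$u_\alpha,\partial u_\alpha,g_\gamma$ reduce to a basis of
$\CC\otimes\kk$. They therefore form a basis of $\CC$, by Nakayama's
lemma for graded modules that are bounded below. The $u_\alpha$ and
$\partial u_\alpha$ span an exact subcomplex, and we take $\GG$ to be the
quotient.
\end{proof}

\begin{defn}
A \defi{degree sequence} $d$ of \defi{codimension} $\ell\ge0$,
\defi{occupying} the columns $[k,k+\ell]$, consists of integers
$d_k<\dots<d_{k+\ell}$. We put $d_i=-\infty$ for $i<k$ and $d_i=\infty$
for $i>k+\ell$, and we write $d\le d'$ if $d_i\le d'_i$ for all $i$. The
\defi{pure table} $\pi(d)$ has as its only nonzero entries
\[
\pi(d)_{i,d_i}=\prod_{\substack{k\le q\le k+\ell\\ q\ne i}}
\frac1{|d_q-d_i|}\qquad(k\le i\le k+\ell).
\]
A minimal free complex is \defi{pure of type $d$} if its Betti table has
the same support as $\pi(d)$.
\end{defn}

Pure tables satisfy the Herzog--K\"uhl equations \cite{HK}:
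\begin{equation}\label{eq:HK}
\sum_{i,j}(-1)^iP(j)\,\pi(d)_{i,j}=0
\qquad\text{for every polynomial $P$ of degree $<\ell$.}
\end{equation}
Indeed, up to sign the sum is $\sum_iP(d_i)/\prod_{q\ne i}(d_i-d_q)$,
which by Lagrange interpolation is the coefficient of $X^\ell$ in $P(X)$.

Suppose that $\ell\ge1$ and that $a=d_q$ is finite. We write
$d\setminus a$ for the degree sequence whose $i$th term is $d_i$ for
$i<q$ and $d_{i+1}$ for $i\ge q$. It occupies $[k,k+\ell-1]$, and the
definitions give
\begin{equation}\label{eq:pure}
T_a\pi(d)=\pi(d\setminus a).
\end{equation}

\section{Restricting to the generic line}\label{sec:delete}

The complex $\CC$ in the following proof is the \v Cech complex for the
two standard charts of the line, written out in coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:delete}]
Let $\FF$ be a complex over $\kk[x]=\kk[x_0,\dots,x_n]$, and set
$R=\kk[x,y]$ with new variables $y_0,\dots,y_n$. Let $z$ be a further
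variable, of degree $0$, and form
\[
\LL=\FF\otimes_{\kk[x]}R[z,z^{-1}]
\qquad\text{along the map } x_i\mapsto x_i+zy_i.
\]
Fix a homogeneous basis of $\FF$. The elements $z^mb$, with $m\in\ZZ$ and
$b$ in this basis, form an $R$-basis of $\LL$. Consider the
$R$-submodules
\[
\LL^+=\langle z^mb : m\ge0\rangle,\qquad
\LL^-=\langle z^mb : m<a-\deg b\rangle.
\]
Both are subcomplexes. Indeed, $\LL^+$ is $\FF\otimes R[z]$, formed along
$x\mapsto x+zy$. As for $\LL^-$, it has the $R[z^{-1}]$-basis
$z^{a-1-\deg b}b$. In this basis an entry $f(x)$ of the differential of
$\FF$ becomes $z^{-\deg f}f(x+zy)=f(y+z^{-1}x)$. So $\LL^-$ is isomorphic
to $\FF\otimes R[z^{-1}]$, formed along $x\mapsto y+z^{-1}x$.

Define a complex of graded free $R$-modules by
\[
\CC_i=\LL_i^+\oplus\LL_i^-\oplus\LL_{i+1},\qquad
\partial(u,u',w)=(\partial u,\ \partial u',\ u-u'-\partial w).
\]
Since $\FF$ is minimal, the differentials of $\LL$ and $\LL^\pm$ vanish
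modulo $(x,y)$. Hence $\CC\otimes_R\kk$ is a direct sum of complexes, one
for each $z^mb$. If $b\in\FF_i$ has degree $j$, then this summand is
$\kk^\nu\to\kk$, in columns $i$ and $i-1$ and in degree $j$. Here
$\nu\in\{0,1,2\}$ counts how many of $\LL^+,\LL^-$ contain $z^mb$, and
the map is onto when $\nu>0$. So the summand contributes one dimension to
$\HH_i$ if $0\le m<a-j$, one dimension to $\HH_{i-1}$ if $a-j\le m<0$,
and nothing otherwise. Lemma~\ref{lem:minimal} now gives a minimal free
complex $\GG$, quasi-isomorphic to $\CC$, that satisfies (1).

For (2), let $h=\min\{\codim\HH_i\FF,\codim\HH_{i+1}\FF\}$, which may be
$\infty$. Let $\pp\subset R$ be a prime of height $<h-1$. We must show
that $(\HH_i\CC)_\pp=0$. The definition of $\CC$ gives an exact sequence
\[
\HH_{i+1}\LL\longrightarrow\HH_i\CC\longrightarrow
\HH_i\LL^+\oplus\HH_i\LL^-.
\]
The ring $R[z]$ is a polynomial ring over its subring $\kk[x+zy]$, in the
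variables $y,z$. Adjoining variables commutes with homology and preserves
codimension, so $\HH_i\LL^+$ and $\HH_{i+1}\LL^+$ have codimension
$\ge h$ over $R[z]$. Since
$\dim R_\pp[z]=\operatorname{ht}\pp+1<h$, both vanish after localizing at
$\pp$. So does $\HH_{i+1}\LL=(\HH_{i+1}\LL^+)[z^{-1}]$. The same argument
applies to $\HH_i\LL^-$, because $R[z^{-1}]$ is a polynomial ring over
$\kk[y+z^{-1}x]$. Thus $(\HH_i\CC)_\pp=0$.
\end{proof}

\begin{example}
Deleting the degree $1$ from the Koszul complex on $x_0,x_1$ gives
$[R\gets R(-2)]$, where the map is multiplication by $x_0y_1-x_1y_0$.
The codimension drops from $2$ to $1$.
\end{example}

\section{Pure resolutions}\label{sec:pure}

We next deduce the existence theorem of \cite{EFW,ES1}.

\begin{prop}\label{prop:pure}
Let $d$ be a degree sequence of codimension $\ell$. Some positive
multiple of $\pi(d)$ is the Betti table of a shifted resolution of a
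finite length module over $\kk[x_0,\dots,x_{\ell-1}]$. If $\ell\le n+1$,
then extending scalars to $S$ gives a shifted pure resolution of type $d$
of a Cohen--Macaulay module of codimension $\ell$.
\end{prop}

\begin{proof}
After a shift and a twist we may assume that $d$ occupies $[0,\ell]$ and
that $d_0=0$. Put $N=d_\ell$. The Koszul complex on $N$ variables has
Betti table $N!\,\pi(0,1,\dots,N)$, and its only homology is $\HH_0$, of
codimension $N$. Use Theorem~\ref{thm:delete} to delete the $N-\ell$
degrees in $[0,N]$ that do not occur in $d$. By \eqref{eq:pure}, the
resulting complex $\GG$ has Betti table $N!\,\pi(d)$. By
Theorem~\ref{thm:delete}(2), we have $\HH_i\GG=0$ for $i>0$, and
$M=\HH_0\GG$ has codimension $\ge\ell$. As $M$ has projective dimension
$\ell$, the Auslander--Buchsbaum formula shows that it is Cohen--Macaulay
of codimension $\ell$.

It remains to remove the extra variables. Over a finite extension $K$ of
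$\kk$, the module $M$ has a system of parameters consisting of linear
forms. These form a regular sequence on both the module and the ring.
Reducing $\GG\otimes_\kk K$ modulo them gives a resolution of a finite
length module over $K[x_0,\dots,x_{\ell-1}]$, with the same Betti table.
Restricting scalars to $\kk[x_0,\dots,x_{\ell-1}]$ multiplies the table
by $[K:\kk]$.
\end{proof}

\section*{\underline{Part II: Cones of Betti Tables}}

\section{The Decomposition Theorem}\label{sec:statement}

We follow the terminology of \cite[\S3]{EE}. A \defi{codimension
sequence} $c=(c_i)_{i\in\ZZ}$ is a nondecreasing sequence in the ordered
set $\{\emptyset<0<1<\dots<n+1<\infty\}$. A minimal free complex $\FF$
over $S$ is \defi{compatible} with $c$ if $\FF_i=0$ when $c_i=\emptyset$,
and $\codim\HH_i\FF\ge c_i$ for all other $i$. The Betti tables of these
complexes span a rational cone $\BB^c(S)\subseteq\VV$. When $c$ is
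constant with value $\ell$, we write $\BB^\ell(S)$.

A degree sequence occupying $[k,k+\ell]$, with $\ell\le n+1$, is
\defi{compatible} with $c$ if
\[
\emptyset\ne c_k\le\ell\le c_{k+1}.
\]
(The requirement $c_k\ne\emptyset$ is tacit in \cite{EE}.)

\begin{theorem}[Eisenbud--Erman]\label{thm:main}
Let $c$ be a codimension sequence.
\begin{enumerate}
\item If $\FF$ is compatible with $c$, then there is exactly one
expression
\[
\beta(\FF)=\sum_{s=1}^r\alpha_s\,\pi(d^s)
\]
with $\alpha_s\in\QQ_{>0}$ and with $d^1<\dots<d^r$ compatible with $c$.
\item For each $d$ compatible with $c$ there is a shifted pure resolution
of type $d$ of a Cohen--Macaulay $S$-module. The Betti table of any such
resolution is a positive multiple of $\pi(d)$.
\item The pure tables of the finite chains of compatible degree sequences
span the cones of a simplicial fan with support $\BB^c(S)$. It meets each
finite dimensional coordinate subspace of $\VV$ in a finite subfan.
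\item The map $d\mapsto\QQ_{\ge0}\,\pi(d)$ is a bijection from the degree
sequences compatible with $c$ to the extremal rays of $\BB^c(S)$.
\end{enumerate}
\end{theorem}

\begin{example}[Resolutions]
Take $c_i=\emptyset$ for $i<0$, $c_0=0$, and $c_i=\infty$ for $i>0$. The
compatible complexes are then the minimal free resolutions of modules,
and the theorem is the decomposition theorem of \cite{ES1,BS2}.
\end{example}

\section{Truncated Herzog--K\"uhl sums}\label{sec:ineq}

Our inequalities come from cutting off the sum \eqref{eq:HK} along a
degree sequence.

\begin{defn}\label{def:lambda}
Let $d$ occupy $[k,k+\ell]$, and let $p$ satisfy $k\le p<k+\ell$ and
$d_{p+1}=d_p+1$. Set
\[
P(X)=\prod_{\substack{k\le q\le k+\ell\\ q\ne p,\,p+1}}(d_q-X),
\qquad
\lambda_{d,p}(v)=\sum_{i\in\ZZ}\ \sum_{j\le d_i}(-1)^{i-k}P(j)\,v_{i,j}.
\]
\end{defn}

Note that the sum omits the columns $i<k$ and includes the whole of each
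column $i>k+\ell$. For a table $v$, we write $d\preceq v$ if $v_{i,j}=0$
whenever $j<d_i$.

\begin{prop}\label{prop:ineq}
With the notation of Definition~\ref{def:lambda}:
\begin{enumerate}
\item If $d'\le d$ and $d'$ has codimension $\ge\ell$, then
$\lambda_{d,p}(\pi(d'))=0$.
\item If $d\preceq v$, then
$\lambda_{d,p}(v)=|P(d_p)|\,v_{p,d_p}-|P(d_{p+1})|\,v_{p+1,d_{p+1}}$.
\item If $\FF$ is a minimal free complex over any polynomial ring, and
$\codim\HH_i\FF\ge\ell$ for all $i>k$, then
$\lambda_{d,p}(\beta(\FF))\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) the sum includes every nonzero entry of $\pi(d')$, and
$\deg P=\ell-1$, so \eqref{eq:HK} applies. In (2) only the positions
$(i,d_i)$ can contribute, and $P(d_i)=0$ unless $i=p$ or $i=p+1$. For
these two values, $P(d_i)$ is nonzero and has sign $(-1)^{p-k}$.

We prove (3) by induction on $\ell$. Suppose that $\ell=1$, so that $p=k$
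and $P=1$. Let $\FF'_i$ be the summand of $\FF_i$ spanned by the
generators of degree $\le d_i$. Then
\[
\lambda_{d,p}(\beta(\FF))=\rank\FF'_k-\rank\FF'_{k+1}
+\sum_{i\ge k+2}(-1)^{i-k}\rank\FF_i.
\]
Since $\HH_i\FF$ is torsion for $i>k$, the last sum is the rank of
$Z=\ker(\FF_{k+1}\to\FF_k)$. Since $\FF$ is minimal and $d_{k+1}=d_k+1$,
the differential maps $\FF'_{k+1}$ into $\FF'_k$. Hence
$\rank\FF'_{k+1}\le\rank\FF'_k+\rank Z$, as required.

Now let $\ell>1$. Pick a finite term $a=d_q$ with $q\ne p,p+1$. Put
$\bar d=d\setminus a$, and let $\bar p$ be the position of $d_p$ in
$\bar d$. We claim that
\begin{equation}\label{eq:induct}
\lambda_{d,p}=\lambda_{\bar d,\bar p}\circ T_a.
\end{equation}
Both sides ignore the entries of degree $a$. For $j\ne a$, the map $T_a$
moves the entry at $(i,j)$ to a position $(i',j)$ and multiplies it by
$(-1)^{i-i'}(a-j)$. This supplies the sign and the missing factor of $P$,
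so we need only check that $j\le d_i$ if and only if $j\le\bar d_{i'}$.
\begin{itemize}
\item If $j<a$, then $i'=i$. For $i<q$ we have $\bar d_{i'}=d_i$. For
$i\ge q$, both $d_i$ and $\bar d_{i'}$ are $\ge a>j$.
\item If $j>a$, then $i'=i-1$. For $i>q$ we have $\bar d_{i'}=d_i$. For
$i\le q$, both $d_i$ and $\bar d_{i'}$ are $\le a<j$.
\end{itemize}
This proves \eqref{eq:induct}. Theorem~\ref{thm:delete} gives a minimal
free complex $\GG$ with $\beta(\GG)=T_a\beta(\FF)$ and
$\codim\HH_i\GG\ge\ell-1$ for $i>k$. By induction,
$\lambda_{d,p}(\beta(\FF))=\lambda_{\bar d,\bar p}(\beta(\GG))\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Call a codimension sequence \defi{finite} if all of its terms lie in
$\{0,\dots,n+1\}$. We treat this case first.

\begin{lemma}\label{lem:kappa}
Let $c$ be finite. For each $e\in\ZZ$ there is a unique integer
$k=\kappa(e)$ with $c_k\le e-k\le c_{k+1}$. Thus a degree sequence
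occupying $[k,e]$ is compatible with $c$ if and only if $k=\kappa(e)$.
Both $\kappa(e)$ and $e-\kappa(e)$ are nondecreasing in $e$.
\end{lemma}

\begin{proof}
The intervals $[k+c_k,\,k+c_{k+1}]$ are nonempty, and each begins just
after the previous one ends. So they partition $\ZZ$, and
$\kappa(e+1)-\kappa(e)\in\{0,1\}$.
\end{proof}

\begin{prop}\label{prop:greedy}
Let $c$ be finite. Let $w$ be a table with nonnegative entries such that
$\lambda_{d,p}(w)\ge0$ for all pairs $(d,p)$ as in
Definition~\ref{def:lambda} with $d$ compatible with $c$. Then there is
exactly one expression $w=\sum_{s=1}^r\alpha_s\pi(d^s)$ with
$\alpha_s\in\QQ_{>0}$ and with $d^1<\dots<d^r$ compatible with $c$.
\end{prop}

\begin{proof}
Suppose that we have written
\begin{equation}\label{eq:partial}
w=\sum_{s=1}^r\alpha_s\pi(d^s)+v,
\end{equation}
where the $\alpha_s$ and $d^s$ are as in the statement, $v$ is
nonnegative, and $d^s\preceq v$ for all $s$. We begin with $r=0$ and
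$v=w$. Assuming that $v\ne0$, we will add one term to the sum and shrink
the support of $v$.

Let $e$ be the last nonzero column of $v$, and put $k=\kappa(e)$. Let
$\mu_i$ be the least degree of a nonzero entry in column $i$ of $v$, with
$\mu_i=\infty$ if there is none. Define a degree sequence $d$ occupying
$[k,e]$ by
\[
d_e=\mu_e,\qquad d_i=\min\{\mu_i,\ d_{i+1}-1\}\quad(k\le i<e).
\]
Then $d$ is compatible with $c$, and $d\preceq v$.

We first show that each $d^s$ has codimension $\ge e-k$ and satisfies
$d^s\le d$. Since $d^s\preceq v$, we have $d^s_i\le\mu_i$ for all $i$. In
particular $d^s_e<\infty$, so the last column occupied by $d^s$ is
$\ge e$. By Lemma~\ref{lem:kappa}, its first column is $\ge k$ and its
codimension is $\ge e-k$. The inequality $d^s_i\le d_i$ is now clear for
$i<k$ and for $i\ge e$. For the other $i$ it follows by descending
induction, because $d^s_i\le\min\{\mu_i,\ d^s_{i+1}-1\}$.

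Next we show that $v_{p,d_p}>0$ for $k\le p\le e$, again by descending
induction. This is clear when $d_p=\mu_p$, and in particular when $p=e$.
Otherwise $d_{p+1}=d_p+1$, and we may apply $\lambda_{d,p}$ to
\eqref{eq:partial}. By the previous paragraph and
Proposition~\ref{prop:ineq}(1) and (2), we get
\[
0\le\lambda_{d,p}(w)
=|P(d_p)|\,v_{p,d_p}-|P(d_{p+1})|\,v_{p+1,d_{p+1}}.
\]
The subtracted term is positive by induction, so $v_{p,d_p}>0$.

It follows that $\alpha=\min_{k\le i\le e}v_{i,d_i}/\pi(d)_{i,d_i}$ is
positive. The table $v-\alpha\pi(d)$ is nonnegative, and its support is
that of $v$ with at least one position $(i,d_i)$ removed. In particular
$d$ cannot be chosen again at a later step. So we obtain an expression
\eqref{eq:partial} with $d^{r+1}=d$ and $\alpha_{r+1}=\alpha$. After
finitely many steps $v=0$, which proves existence.

For uniqueness, take any expression of $w\ne0$ as in the statement, and
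let $d^1$ occupy $[k,e]$. Since $d^1\le d^s$ for all $s$, the integer $e$
is the last nonzero column of $w$. Moreover $k=\kappa(e)$, and for
$k\le i\le e$ the term $d^1_i$ is the least degree occurring in column
$i$ of $w$. Thus $w$ determines $d^1$. If $r>1$, then $d^1_i<d^2_i$ for
some $i\in[k,e]$, since otherwise $d^2$ would also end in column $e$, and
would equal $d^1$ by Lemma~\ref{lem:kappa}. So some position of
$\pi(d^1)$ lies in the support of no other $\pi(d^s)$. Hence $\alpha_1$
is the largest number for which $w-\alpha_1\pi(d^1)$ is nonnegative. This
argument did not use the inequalities on $w$, so we may subtract the
first term and repeat it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c'$ be the finite sequence obtained from $c$ by replacing
$\emptyset$ with $0$ and $\infty$ with $n+1$. A complex or degree
sequence that is compatible with $c$ is also compatible with $c'$.

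(1) If $d$ occupies $[k,k+\ell]$ and is compatible with $c'$, then
$\codim\HH_i\FF\ge c'_{k+1}\ge\ell$ for $i>k$. By
Propositions~\ref{prop:ineq}(3) and~\ref{prop:greedy}, the table
$\beta(\FF)$ therefore has a unique decomposition along a chain
compatible with $c'$. It remains to see that each $d$ in this chain is
compatible with $c$. If $d$ occupies $[k,k+\ell]$, then $\FF_k$ and
$\FF_{k+\ell}$ are nonzero. Hence $c_k\ne\emptyset$. If $c_k=\infty$,
then $\ell=n+1$ and $[\FF_{k-1}\gets\FF_k\gets\cdots]$ is a minimal free
resolution of length at least $n+2$, contradicting Hilbert's syzygy
theorem. Thus $c_k=c'_k\le\ell\le c'_{k+1}\le c_{k+1}$.

(2) Existence is Proposition~\ref{prop:pure}. If $d$ has codimension
$\ell$, then so does any Cohen--Macaulay module with a shifted pure
resolution of type $d$. Apply (1) to this resolution and the constant
sequence $\ell$. By comparing supports, we see that $d$ is the only
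degree sequence that can occur.

(3) The resolutions in (2) are compatible with $c$, so
$\pi(d)\in\BB^c(S)$ for every compatible $d$. Direct sums preserve
compatibility. Hence each point of $\BB^c(S)$ is a rational multiple of
the Betti table of a compatible complex, and by (1) it has a unique
decomposition along a chain. This shows that the cones of chains cover
$\BB^c(S)$, and that any two meet in the cone of their common subchain.
They are simplicial, since a linear relation along a chain would give two
decompositions of one point. Finally, pure tables are nonnegative, so a
positive combination of them lies in a coordinate subspace only if each
term does. A finite dimensional coordinate subspace contains only
finitely many pure tables.

(4) By (3), every extremal ray is spanned by $\pi(d)$ for some compatible
$d$, and the ray determines $d$. Conversely, let $d$ be compatible and
occupy $[k,e]$, and write $\pi(d)$ as a positive combination of
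compatible pure tables $\pi(d')$. By (3), it suffices to show that each
$d'$ equals $d$. Each $d'$ occupies a subinterval $[k',e']$ of $[k,e]$
and agrees with $d$ there. Lemma~\ref{lem:kappa}, applied to $c'$, gives
$k'=\kappa(e')\le\kappa(e)=k$, so $k'=k$. Thus the $d'$ are initial
segments of $d$, and these form a chain. Uniqueness now forces $d'=d$.
\end{proof}

\section{Recovering the duality with cohomology tables}
\label{sec:duality}

We close by deducing \cite[Theorem~0.2]{EE}. Let $A=\kk[t]$. For a table
$v$ and a coherent sheaf $\cE$ on $\PP^n$, the numerical pairing of
Eisenbud and Erman is the table
\[
(v\cdot\cE)_{i,j}=\sum_q v_{i+q,j}\,h^q(\cE(-j)).
\]
For instance, $v\cdot\cO_{\PP^1}(a-1)=T_av$.

\begin{cor}
Let $1\le\ell\le n+1$. A table $v$ lies in $\BB^\ell(S)$ if and only if
$v\cdot\cE\in\BB^1(A)$ for every coherent sheaf $\cE$ of dimension
$\ell-1$ on $\PP^n$.
\end{cor}

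\begin{proof}
Assume the second condition. Multiplication of binary linear forms is a
finite map $f\colon(\PP^1)^{\ell-1}\to\PP^{\ell-1}\subseteq\PP^n$ with
$f^*\cO(1)=\cO(1,\dots,1)$. As in \cite[\S6]{ES1}, take
$\cE=f_*\cO(a_1-1,\dots,a_{\ell-1}-1)$. The K\"unneth formula gives
\[
T_{a_1}\cdots T_{a_{\ell-1}}v=v\cdot\cE\in\BB^1(A)
\qquad\text{for all }a_1,\dots,a_{\ell-1}\in\ZZ.
\]
Taking all $a_i$ large shows that $v$ is nonnegative. Repeated use of
\eqref{eq:induct}, followed by the codimension one case of
Proposition~\ref{prop:ineq}(3), shows that $\lambda_{d,p}(v)\ge0$
whenever $d$ has codimension $\ell$. Hence $v\in\BB^\ell(S)$ by
Propositions~\ref{prop:greedy} and~\ref{prop:pure}.

For the other direction we write the functor $\Phi$ of \cite{EE} in
coordinates. By Theorem~\ref{thm:main}, we may assume that $v=\pi(d)$
with $d$ of codimension $\ell$. The same theorem shows that $\BB^1(A)$
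does not depend on the field, so we may assume that $\kk$ is infinite.
Choose coordinates so that $x_0,\dots,x_{\ell-1}$ have no common zero on
the support of $\cE$, and let $\FF$ be the complex over $S$ from
Proposition~\ref{prop:pure}. Then $\widetilde\FF$ is locally split exact
along the support of $\cE$. So $\widetilde\FF\otimes\cE$ is exact, as is
its total \v Cech complex $\CC$ for the standard affine cover.

Write $\CC=\bigoplus_j\CC^{(j)}$, where $\CC^{(j)}$ comes from the
summands $\cE(-j)$. The differential is $\sum_{m\ge0}\partial_m$, with
$\partial_m\CC^{(j)}\subseteq\CC^{(j-m)}$. Since $\FF$ is minimal,
$\partial_0$ is the \v Cech differential. Now
$\bigoplus_j\CC^{(j)}\otimes_\kk A(-j)$, with differential
$\sum_mt^m\partial_m$, is a complex of graded free $A$-modules. After
inverting $t$ and rescaling $\CC^{(j)}$ by $t^{-j}$, it becomes the exact
complex $\CC\otimes_\kk\kk[t,t^{-1}]$. Its homology modulo $t$ has the
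table $\beta(\FF)\cdot\cE$. By Lemma~\ref{lem:minimal}, this table lies
in $\BB^1(A)$.
\end{proof}

\end{document}
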